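# Classification of Lax representations for the two-dimensional Euler equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify, near generic points, the scalar first-order Lax representations of the 2D Euler equation in vorticity form on an arbitrary Riemannian surface. They may be nonlinear and may contain derivatives of the stream function of any order. Up to equivalence, the non-trivial ones correspond bijectively to the monic linear ordinary differential operators in the vorticity. The representations of Li and Morozov are the operators of order at most one. An operator of order $n$ gives a representation with $n$ non-removable functional parameters, and one covering maps to another exactly when its operator is a right divisor of the other. We also classify the Lax pairs of vector fields with any finite number of auxiliary variables.

## 1. Introduction

The subject of this paper is the vorticity equation of an ideal incompressible fluid [1],
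$$
\omega_t=\{u,\omega\},\qquad \omega=\Delta u,\qquad \{f,g\}=f_xg_y-f_yg_x. \tag{1.1}
$$
On the plane, $\Delta u=u_{xx}+u_{yy}$. More generally, $\Delta$ may be the Laplace–Beltrami operator of any smooth Riemannian metric, written in local coordinates in which the area form is $dx\wedge dy$.

Li [5] found the Lax pair $\psi_t=\{u,\psi\}$, $\{\omega,\psi\}=\lambda\psi$. For $\lambda\ne0$ the substitution $\psi=e^{\lambda v}$ reduces it to
$$
v_t=\{u,v\},\qquad \{\omega,v\}=1. \tag{1.2}
$$
Using extensions of the symmetry algebra, Morozov [8] obtained the family
$$
\begin{aligned}
v_t&=\{u,v\}+u-\tfrac12(xu_x+yu_y)+F(\omega),\\
\{\omega,v\}&=\tfrac12(x\omega_x+y\omega_y)+G(\omega),
\end{aligned} \tag{1.3}
$$
and showed that symmetries of (1.1) insert a non-removable parameter into it. The construction has been carried over to Riemannian surfaces [9], to three dimensions [11], and to the Navier–Stokes equations [12]. It has also been applied to Hamiltonian structures and nonlocal conservation laws [3, 10]. These works produce particular families. To our knowledge, it has not been determined which other Lax representations (1.1) possesses.

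We answer this question for all systems of the form $v_t=T$, $v_y=Y$, where $T$ and $Y$ are arbitrary functions of $v$, $v_x$, and a finite jet of $u$. Put
$$
P=\delta_s^{\,n}+c_{n-1}(\omega)\,\delta_s^{\,n-1}+\dots+c_0(\omega),\qquad \delta_s=\omega_y^{-1}D_y,\qquad n\ge0,
$$
with arbitrary smooth functions $c_k$. We show that
$$
v_t=\{u,v\}+P(u)-u_y\,P(y),\qquad \{\omega,v\}=\omega_y\,P(y) \tag{1.4}
$$
is a Lax representation of (1.1), and that different operators give inequivalent coverings. Our main result is that, near generic points, **every non-trivial Lax representation in this class is gauge equivalent to exactly one system (1.4)**.

Systems (1.2) and (1.3) are the cases $n\le1$. The first case beyond them is
$$
\begin{aligned}
v_t&=\{u,v\}+\frac{u_{yy}}{\omega_y^2}+c_0(\omega)\,(u-yu_y),\\
\{\omega,v\}&=-\frac{\omega_{yy}}{\omega_y^2}+c_1(\omega)+c_0(\omega)\,y\,\omega_y .
\end{aligned}
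$$

The proof passes through Lax pairs of vector fields, which we classify in §3. We first show that a non-trivial pair is characteristic. For pairs with one auxiliary variable this principle is due to Calderbank and Kruglikov [2]. We prove the version we need by a symbol argument related to Marvan's treatment of zero-curvature representations [7]. We then lower the jet order as in the Wahlquist–Estabrook procedure [14]. The decisive step uses Poisson brackets of harmonic functions to lift all area-preserving vector fields to the space of the Lax pair.

Taking the vorticity as an independent variable is an old device, cf. [13]. An operator of the type $\delta_s$ occurs in the Darboux transformation of Li and Yurov [6].

## 2. Preliminaries and notation

We work locally with smooth real functions, each depending on finitely many variables. Let $\mathcal E$ be the infinite prolongation of (1.1), restricted to the open dense set $\omega_x\omega_y\neq0$. We write $\theta$ for its points and $D_t,D_x,D_y$ for the total derivatives. The material derivative is
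$$
M=D_t+u_yD_x-u_xD_y .
$$

### 2.1. Coverings and Lax pairs of vector fields

A *scalar Lax representation* is a system
$$
v_t=T(\theta,v,p),\qquad v_y=Y(\theta,v,p),\qquad p=v_x, \tag{2.1}
$$
whose compatibility condition
$$
D_yT+YT_v+T_p(D_xY+pY_v)=D_tY+TY_v+Y_p(D_xT+pT_v) \tag{2.2}
$$
holds identically for $\theta\in\mathcal E$. It defines a differential covering [4] with fibre coordinates $v,v_x,v_{xx},\dots$.

A *morphism* from one such covering to another is a function of $\theta$ and finitely many fibre coordinates that satisfies the second system by virtue of the first. An *equivalence* is an invertible morphism; this is the notion used in [8]. The *gauge transformations* $v\mapsto\Phi(\theta,v)$, $\Phi_v\ne0$, are particular equivalences.

We call (2.1) *trivial* if it has a local complete integral. This means a family of solutions $v=S(\theta,\kappa_1,\kappa_2)$, depending on two constants, with
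$$
\partial(S,D_xS)/\partial(\kappa_1,\kappa_2)\neq0 .
$$
Such a system says nothing about (1.1). Indeed, extend $S$ off $\mathcal E$ and eliminate the constants from $v=S$ and its first derivatives. The resulting system is compatible for every function $u$ and coincides with (2.1) on $\mathcal E$.

Now let $w=(w^1,\dots,w^m)$. A vector field on $\mathcal E\times\mathbb R^m$ is *vertical* if it has the form $\sum A^i(\theta,w)\,\partial_{w^i}$. A *Lax pair of vector fields* is a distribution spanned by commuting fields
$$
V=D_t+b\,D_x+A,\qquad W=D_y+a\,D_x+B, \tag{2.3}
$$
where $a,b$ are functions of $(\theta,w)$ and $A,B$ are vertical. Gauge transformations are changes of the fibre coordinates $w\mapsto\Phi(\theta,w)$.

The pair is *trivial* if $V$ and $W$ have common first integrals $I_0,\dots,I_m$ for which the matrix $(D_xI_j,\partial_{w^i}I_j)$ is invertible. The integrals then determine the pair, and any extension of them off $\mathcal E$ gives a pair that commutes for every $u$.

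We use the Frobenius theorem in the following form.

**(F)** *Let $q_\alpha$ be some of the coordinates on $\mathcal E$. Suppose the fields $\partial_{q_\alpha}+A_\alpha$ commute, where the $A_\alpha$ are vertical and only finitely many are non-zero. Then a gauge transformation makes all $A_\alpha$ zero. It involves only $w$, the $q_\alpha$, and the variables on which the $A_\alpha$ depend.*

### 2.2. Internal coordinates and harmonic variations

Equation (1.1) can be solved for $u_{tyy}$, and $\Delta u=\omega$ can be solved for $u_{yy}$. Hence the following functions are coordinates on $\mathcal E\times\mathbb R^m$:

- *level* $-1$: $\ t,\ x,\ y,\ w,\ \omega_{jk}=D_x^jD_y^k\omega$;
- *level* $r\ge0$: $\ u^r_{j\varepsilon}=D_t^rD_x^jD_y^\varepsilon u$, where $j\geq 0$ and $\varepsilon\in\{0,1\}$.

Let $\mathcal F_r$ be the algebra of functions of the coordinates of level at most $r$. Every spatial derivative of $u$ is a linear combination of the $u^0_{j\varepsilon}$ and $\omega_{jk}$, with coefficients depending on $x,y$. Therefore $D_t\mathcal F_r\subset\mathcal F_{r+1}$, while $D_x$ and $D_y$ preserve $\mathcal F_r$.

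Fix a complex isothermal coordinate $z=z(x,y)$. Complex harmonic functions are sums of holomorphic and antiholomorphic functions of $z$. For a harmonic function $h(x,y)$ put
$$
K^r_h=\sum_{j,\varepsilon}(\partial_x^j\partial_y^\varepsilon h)\,\frac{\partial}{\partial u^r_{j\varepsilon}} .
$$
Any finite set of these coefficients can be prescribed at a point. So a function in $\mathcal F_r$ killed by all $K_h^r$ lies in $\mathcal F_{r-1}$. Since $\Delta h=0$, we have $K_h^r(D_t^rD_x^jD_y^ku)=\partial_x^j\partial_y^kh$ for all $j,k$. Thus $K^r_h$ commutes with $D_x$ and $D_y$ on $\mathcal F_r$.

For an arbitrary function $h(x,y)$, let $E_h$ be the prolongation of $h_y\partial_x-h_x\partial_y$ to the variables $\omega_{jk}$. Then
$$
[E_f,E_g]=-E_{\{f,g\}} .
$$
In an expression linear in the derivatives of $h$, we may replace $h$ by a function on $\mathcal E$ and partial derivatives by total ones. With this convention, (1.1) says that $M=\partial_t+E_u$ on $\mathcal F_{-1}$. For $f\in\mathcal F_{r-1}$ we obtain
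$$
K^r_h(Mf)=K_h^{r-1}f\quad(r\ge1),\qquad K^0_h(Mf)=E_hf\quad (r=0). \tag{2.4}
$$

We say that a vector field $\Xi$ *normalizes* $W$ if $[\Xi,W]$ is a multiple of $W$. This property survives rescaling $W$ and taking commutators.

**Lemma 1.** *Let $W$ be the sum of a vertical field and a nowhere vanishing real combination of $D_x,D_y$. Let $C(h)$ be a column of linear differential expressions in $h(x,y)$, with coefficients on $\mathcal E\times\mathbb R^m$. Suppose that*
$$
W(C(h))=\Gamma\,C(h)
$$
*for all harmonic $h$, where the matrix $\Gamma$ does not depend on $h$. Then $C(h)=0$ for all harmonic $h$. The same holds with "harmonic" replaced by "smooth". In particular, the conclusion holds if $C(h)$ is a vertical field normalizing $W$.*

*Proof.* In the smooth case, the highest derivatives of $h$ show that the product of the symbols of $W$ and $C$ vanishes. Hence $C=0$.

In the harmonic case, complexify and take $h$ holomorphic, so that $C(h)=\sum_{j\le n}C_jh^{(j)}$. The coefficient of $h^{(n+1)}$ in the identity is $W(z)\,C_n$. We have $W(z)\neq0$ because $W$ is real, so all $C_j$ vanish by descending induction. Antiholomorphic $h$ are treated in the same way.

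For the last assertion, rescale $W$ so that $Wx=1$ or $Wy=1$, and let $B$ be its vertical part. A vertical field $C$ normalizing $W$ then commutes with it. Hence $W(C^i)=\sum_j C^j\,\partial_{w^j}B^i$. ∎

## 3. The Lax pairs of vector fields

### 3.1. The change of coordinates

Take $t$, $x$ and $s=\omega$ as independent variables. The corresponding total derivatives
$$
\delta_t=D_t-\frac{\omega_t}{\omega_y}D_y,\qquad \delta_x=D_x-\frac{\omega_x}{\omega_y}D_y,\qquad \delta_s=\frac1{\omega_y}D_y
$$
commute. On $\mathcal E$ we have
$$
M=\delta_t+u_y\delta_x,\qquad \{\omega,\cdot\,\}=-\omega_y\,\delta_x,\qquad \delta_ty+\delta_xu=0. \tag{3.1}
$$

The functions $t,x,s,w$ and $y_{jk}=\delta_x^j\delta_s^ky$ form another system of coordinates of level $-1$. When $y$ is the dependent variable, the field $h_y\partial_x-h_x\partial_y$ has characteristic $-\delta_xh$. The prolongation formula gives
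$$
E_h=h_y\,\delta_x-\sum_{j,k\ge0}\delta_x^{j+1}\delta_s^k(h)\,\partial_{y_{jk}} . \tag{3.2}
$$
The smooth case of Lemma 1 holds, with the same proof, for expressions in an arbitrary function of $(x,s)$.

**Lemma 2.** *Let $W=\delta_x+B$, where the vertical field $B$ depends only on $s$, $w$ and the $y_{0k}$. If a column of functions $f$ satisfies*
$$
Wf=H(s,y_{00},y_{01},\dots,f),
$$
*then $f$ depends only on $t,x,s,w$.*

*Proof.* If $f\in\mathcal F_r$ with $r\ge0$, then $W(K_h^rf)=H_f\,K_h^rf$. Lemma 1 gives $K^r_hf=0$, so $f\in\mathcal F_{r-1}$. Hence $f\in\mathcal F_{-1}$. If $f$ depended on some $y_{jk}$, choose $j$ maximal. Then $Wf$ would depend on $y_{j+1,k}$, while $H$ would not. ∎

### 3.2. Non-characteristic pairs

The pair (2.3) is *characteristic* at a point if $M$ is a combination of $D_t+bD_x$ and $D_y+aD_x$ there. This means that $b=u_y+a\,u_x$.

**Proposition 1.** *Near a non-characteristic point the pair (2.3) is trivial, and every common first integral of $V$ and $W$ is a function of $I_0,\dots,I_m$.*

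*Proof.* Let $\Lambda$ be the module of 1-forms generated by $\vartheta=du-u_tdt-u_xdx-u_ydy$ and its total derivatives. Filter it by the order of the derivatives. The associated graded module consists of the polynomials in $\xi_t,\xi_x,\xi_y$, with function coefficients, modulo the symbol of (1.1),
$$
\sigma=(\xi_t+u_y\xi_x-u_x\xi_y)\,\sigma_\Delta(\xi_x,\xi_y).
$$
Here $\sigma_\Delta$ is a positive definite quadratic form.

The Lie derivatives $L_V$ and $L_W$ preserve $\Lambda$. On the graded module they act as multiplication by $\ell_1=\xi_t+b\xi_x$ and $\ell_2=\xi_y+a\xi_x$. In the variables $\ell_1,\ell_2,\xi_x$, the coefficient of $\xi_x^3$ in $\sigma$ is
$$
(u_y+au_x-b)\,\sigma_\Delta(1,-a)\ne0 .
$$
Hence the forms
$$
e_{ijk}=L_V^iL_W^jD_x^k\vartheta,\qquad i,j\ge0,\quad 0\le k\le2,
$$
are a basis of $\Lambda$.

Let $\eta$ be the column with entries $dx-b\,dt-a\,dy$ and $dw^i-A^idt-B^idy$. The annihilator of $V,W$ is $\langle\eta\rangle\oplus\Lambda$, and it is invariant under both fields. So
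$$
L_V\eta=\Gamma_1\eta+\alpha_1,\qquad L_W\eta=\Gamma_2\eta+\alpha_2,\qquad \alpha_1,\alpha_2\in\Lambda^{m+1}.
$$
Put $\nabla_1=L_V-\Gamma_1$ and $\nabla_2=L_W-\Gamma_2$. The identity $[L_V,L_W]\eta=0$ gives
$$
[\nabla_1,\nabla_2]=0,\qquad \nabla_1\alpha_2=\nabla_2\alpha_1 .
$$

The operators $\nabla_1,\nabla_2$ have the same symbols as $L_V,L_W$. Thus every element of $\Lambda^{m+1}$ is uniquely a finite sum $\sum\nabla_1^i\nabla_2^j\gamma_{ij}$, where the entries of $\gamma_{ij}$ lie in $\langle\vartheta,D_x\vartheta,D_x^2\vartheta\rangle$. In other words, $\Lambda^{m+1}$ is a free module over the polynomial ring $\mathbb R[\nabla_1,\nabla_2]$. It follows that $\alpha_1=\nabla_1\gamma$ and $\alpha_2=\nabla_2\gamma$ for some $\gamma\in\Lambda^{m+1}$. The column $\eta'=\eta-\gamma$ satisfies
$$
L_V\eta'=\Gamma_1\eta',\qquad L_W\eta'=\Gamma_2\eta' . \tag{3.3}
$$

Write $d\eta'\equiv\Pi$ modulo $\eta'$, with $\Pi$ expressed through $dt$, $dy$ and $\Lambda$. Contraction with $V$ and $W$, together with (3.3), shows that the entries of $\Pi$ lie in $\Lambda\wedge\Lambda$. The exterior derivative of (3.3) gives $L_W\Pi=\Gamma_2\Pi$.

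Grade the products $e_{ijk}\wedge e_{i'j'k'}$ by $j+j'$. The highest component of $\Pi$ is then killed by the derivation $e_{ijk}\mapsto e_{i,j+1,k}$. This derivation is injective: if the indices $j,j'$ are recorded by the monomial $\zeta^j\zeta'^{j'}$, it is multiplication by $\zeta+\zeta'$. Hence $\Pi=0$.

The forms $\eta'$ involve finitely many coordinates, so the Frobenius theorem gives $\langle\eta'\rangle=\langle dI_0,\dots,dI_m\rangle$. The forms $\eta'$ vanish on $V,W$ and give the identity matrix on $D_x,\partial_{w^i}$. The pair is therefore trivial.

If $J$ is another first integral, write $dJ=\sum\nu_j\,dI_j+\beta$ with $\beta\in\Lambda$. Applying $L_W$ gives $L_W\beta=0$. Expansion in the basis $e_{ijk}$ gives $\beta=0$. ∎

### 3.3. Characteristic pairs

**Proposition 2.** *Let the pair (2.3) be characteristic on an open set. Near each point of this set it is gauge equivalent to the span of*
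$$
\delta_t+\sum_{k=0}^n\delta_s^k(u)\,Z_k,\qquad \delta_x-\sum_{k=0}^n\delta_s^k(y)\,Z_k, \tag{3.4}
$$
*where $Z_k=\sum_iZ_k^i(s,w)\,\partial_{w^i}$ are commuting vector fields. The sequence $(Z_k)$, continued by zeros, is unique up to transformations $w\mapsto\Phi(s,w)$. Conversely, every such sequence defines a Lax pair, which is non-trivial wherever some $Z_k\ne0$.*

*Proof.* The field $\widehat M=V-u_xW$ is the sum of $M$ and a vertical field, which we again denote by $A$. It satisfies
$$
[\widehat M,W]=W(u_x)\,W. \tag{3.5}
$$
Applied to $x$ and to $w^i$, this reads
$$
\widehat M a-W(u_y)=W(u_x)\,a,\qquad \widehat MB^i-WA^i=W(u_x)\,B^i. \tag{3.6}
$$

*Step 1: lowering the level.* Let the coefficients of $A$ lie in $\mathcal F_r$, $r\ge0$. Suppose that $a,B^i\in\mathcal F_l$ with $l\ge r$. Applying $K_h^{l+1}$ to (3.6) and using (2.4) gives $K^l_ha=K_h^lB^i=0$. By induction, $a,B^i\in\mathcal F_{r-1}$. In particular, $K_h^r$ commutes with $W$ on $\mathcal F_r$.

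Apply $K_h^rK_{h'}^r$ to the second equation in (3.6). The vertical field $C=K^r_hK^r_{h'}A$ satisfies $WC^i=C(B^i)$, so $C=0$ by Lemma 1. Thus $K_h^rA$ has coefficients in $\mathcal F_{r-1}$, and
$$
\Xi_hf=K_h^r(\widehat Mf)
$$
defines a vector field on $\mathcal F_{r-1}$. Applying $K_h^r$ to (3.5) shows that $\Xi_h$ normalizes $W$.

Suppose $r\ge1$. Then $\Xi_h=K_h^{r-1}+K^r_hA$ by (2.4). The commutator $[\Xi_h,\Xi_{h'}]$ is vertical and normalizes $W$, so it vanishes by Lemma 1. Since $\Xi_h$ kills $x$ and $y$, this says that the fields
$$
\partial/\partial u^{r-1}_{j\varepsilon}+\partial A/\partial u^r_{j\varepsilon}
$$
commute. By (F) there are new fibre coordinates $\tilde w^i\in\mathcal F_{r-1}$ with $\Xi_h\tilde w^i=0$. The new coefficients $\tilde A^i=\widehat M\tilde w^i$ satisfy $K^r_h\tilde A^i=0$, so they lie in $\mathcal F_{r-1}$.

Repeating this, we reach $r=0$. Now $W$ has coefficients in $\mathcal F_{-1}$. For every harmonic $h$, the field $\Xi_h=E_h+N(h)$, where $N(h)=K_h^0A$, satisfies
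$$
\Xi_h(Wf)-W(\Xi_hf)=W(h_x)\,Wf,\qquad f\in\mathcal F_{-1}. \tag{3.7}
$$

*Step 2: extension to all functions $h$.* Complexify, and let $f$ be holomorphic and $g$ antiholomorphic. Then $\{f,g\}=\mu f'g'$, where $\mu=\{z,\bar z\}\ne0$, and
$$
[\Xi_f,\Xi_g]=-E_{\mu f'g'}+\sum_{j,k\ge0}f^{(j)}g^{(k)}\,C_{jk}
$$
with finitely many vertical fields $C_{jk}$. For harmonic $h$, the commutator $[\Xi_1,\Xi_h]$ is vertical and normalizes $W$, so it vanishes by Lemma 1. Hence $C_{0k}=C_{j0}=0$.

For an arbitrary function $h(x,y)$ define
$$
\Xi'_h=E_h-\sum_{j,k\ge1}\partial_z^{\,j-1}\partial_{\bar z}^{\,k-1}(h/\mu)\;C_{jk}.
$$
If $h=\mu f'g'$, then $\Xi'_h=-[\Xi_f,\Xi_g]$ normalizes $W$. It therefore satisfies (3.7), the multiplier being determined by the action on $y$.

At each point, (3.7) is a linear condition on a finite jet of $h$. The jets of the functions $\mu z^j\bar z^k$ span all finite jets. So $\Xi_h'$ satisfies (3.7) for every $h$. Taking real parts, we may assume that $\Xi'_h$ is real for real $h$.

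For harmonic $h$, the difference $\Xi'_h-\Xi_h$ is vertical and normalizes $W$, so it is zero by Lemma 1. We drop the prime. Thus $N$ is now a linear differential operator defined on all $h$, with coefficients in $\mathcal F_{-1}$, and (3.7) holds for all $h$. Being an identity in the jet of $h$, (3.7) remains true when $h$ is replaced by any function on $\mathcal E$.

The vertical field $A_0=A-N(u)$ is killed by all $K_h^0$, so its coefficients lie in $\mathcal F_{-1}$. On $\mathcal F_{-1}$ we have
$$
\widehat M=\partial_t+A_0+\Xi_u .
$$
Subtracting (3.7) with $h=u$ from (3.5) gives $[\partial_t+A_0,W]=0$. For $h=h(x,y)$, the commutator $[\partial_t+A_0,\Xi_h]$ is vertical and normalizes $W$, so it vanishes too.

By (F) we may assume $A_0=0$. Then $W$ and $N$ do not depend on $t$, and
$$
A=N(u). \tag{3.8}
$$
The gauge transformations used below have level $-1$ and do not involve $t$, so they preserve these properties.

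*Step 3: $W$ annihilates the vorticity.* Suppose that $Ws\ne0$ at some point. Near it, rescale $W$ to the form $\delta_s+a'\delta_x+B'$. Take $h=g(s)$ with $g$ arbitrary. By (3.2),
$$
\Xi_h=g'\,\omega_y\,\delta_x+\sum_{k=0}^{l}g^{(k)}N_k
$$
with vertical fields $N_k$. This field normalizes $W$ and kills $s$, so it commutes with $W$.

If $l\ge1$, then $g^{(l+1)}$ occurs in $[\Xi_h,W]\,w^i=0$ only in the term $g^{(l+1)}N^i_l$. Hence $N_k=0$ for all $k\ge1$. The equation $[\Xi_h,W]\,x=0$ now reads
$$
\Xi_h(a')=g''\omega_y+g'\,W(\omega_y).
$$
The left side contains only $g$ and $g'$, which contradicts $\omega_y\ne0$. Thus $Ws=0$, and we rescale $W$ to the form $\delta_x+B$.

*Step 4: the normal form.* Put $\Upsilon_h=\Xi_h-h_yW$. By (3.2),
$$
\Upsilon_h=\sum_k\delta_s^k(h)\,Z_k-\sum_{j,k}\delta_x^{j+1}\delta_s^k(h)\,\bigl(\partial_{y_{jk}}+Z_{jk}\bigr)
$$
with finitely many non-zero vertical fields $Z_k$ and $Z_{jk}$.

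Let $g$ and $\tilde g$ be arbitrary functions of $(x,s)$. The field $\Upsilon_g$ normalizes $W$ and kills $x$, so $[\Upsilon_g,W]=0$. The commutator $[\Upsilon_g,\Upsilon_{\tilde g}]$ is vertical, and it vanishes by Lemma 1. Since these fields kill $x$ and $s$, all the fields $Z_k$ and $\partial_{y_{jk}}+Z_{jk}$ commute with each other. By (F) we may assume $Z_{jk}=0$. Then the $Z_k$ depend only on $x,s,w$.

Collecting the derivatives of $g$ in $[\Upsilon_g,W]\,w^i=0$ gives
$$
\frac{\partial B}{\partial y_{0k}}=-Z_k,\qquad \frac{\partial B}{\partial y_{jk}}=0\quad(j\ge1),\qquad [W,Z_k]=0 .
$$
So $B=B_0(x,s,w)-\sum y_{0k}Z_k$, and $[\partial_x+B_0,Z_k]=0$. A last application of (F) gives $B_0=0$ and $Z_k=Z_k(s,w)$. Now $W$ is the second field in (3.4).

By (3.1) and (3.8), $\widehat M-u_yW$ is the sum of $\delta_t$ and the vertical part of $\Upsilon_u$. This is the first field in (3.4).

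*Step 5: the converse and uniqueness.* For commuting $Z_k(s,w)$, the commutator of the fields (3.4) is
$$
-\sum_k\delta_s^k(\delta_ty+\delta_xu)\,Z_k,
$$
which vanishes by (3.1).

Suppose $\Phi$ transforms the pair with fields $Z_k$ into the pair with fields $\tilde Z_k$. Then $W\Phi=-\sum y_{0k}\tilde Z_k(s,\Phi)$, so $\Phi=\Phi(t,x,s,w)$ by Lemma 2. Collecting the $y_{0k}$ gives $\Phi_x=0$ and $Z_k\Phi=\tilde Z_k(s,\Phi)$. The first field in (3.4) then gives $\Phi_t=0$.

The same computation shows that every common first integral is killed by all $Z_k$. So the pair is non-trivial wherever some $Z_k\ne0$. ∎

## 4. Lax representations

### 4.1. The Lax representation of an operator

Let $P=\sum_{k\le n}c_k(s)\,\delta_s^k$. By (3.1), system (1.4) is equivalent to
$$
\delta_tv=P(u),\qquad \delta_xv=-P(y). \tag{4.1}
$$
The operator $P$ commutes with $\delta_t$ and $\delta_x$. The compatibility condition is therefore $P(\delta_xu+\delta_ty)=0$, which holds on $\mathcal E$.

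Since $\omega_x\ne0$, the system can be written in the form (2.1). We denote its covering by $\mathcal E_P$. As $D_x=\delta_x+\omega_x\delta_s$, the functions $v_k=\delta_s^kv$, $k\ge0$, are fibre coordinates on $\mathcal E_P$.

### 4.2. The non-removable parameters

**Proposition 3.** *Let $P$ and $Q$ be monic operators. A morphism $\mathcal E_P\to\mathcal E_Q$ exists if and only if $Q=R\circ P$ for some operator $R=\sum r_k(s)\,\delta_s^k$. In that case the morphisms are*
$$
\tilde v=R(v)+f(s)
$$
*with arbitrary $f$. The coverings are equivalent if and only if $P=Q$, and none of them is trivial.*

*Proof.* If $Q=R\circ P$, the stated functions satisfy (4.1) with $Q$ in place of $P$.

Conversely, let $\tilde v=\Phi(\theta,v_0,\dots,v_l)$ be a morphism. Divide with remainder:
$$
Q=R\circ P+Q_0,\qquad \operatorname{ord}Q_0<n=\operatorname{ord}P .
$$
The function $\Psi=\Phi-R(v)$ satisfies $\delta_t\Psi=Q_0(u)$ and $\delta_x\Psi=-Q_0(y)$ on $\mathcal E_P$. Increase $l$ if necessary, and apply Lemma 2 with $w=(v_0,\dots,v_l)$. It gives $\Psi=\Psi(t,x,s,v_0,\dots,v_l)$. Therefore
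$$
\Psi_x-\sum_{k=0}^l\Psi_{v_k}\,\delta_s^kP(y)=-Q_0(y).
$$
The coefficients of $y_{0,n+l},\dots,y_{0,n}$, taken in this order, give $\Psi_{v_l}=\dots=\Psi_{v_0}=0$. The remaining coefficients give $Q_0=0$ and $\Psi_x=0$. The other equation then gives $\Psi_t=0$.

If the coverings are equivalent, each of $P,Q$ is a right divisor of the other. Both are monic, so $P=Q$.

Finally, a local solution $v=S(\theta)$ of (4.1) would depend only on $t,x,s$, by Lemma 2. This contradicts $\delta_xS=-P(y)$, whose right side contains $y_{0n}$. ∎

### 4.3. The Lax representations for the Euler equation

**Theorem.** *For equation (1.1) on any Riemannian surface, the following statements hold.*

**(a)** *For every monic operator $P$, system (1.4) is a non-trivial Lax representation. The order of $P$ and all its coefficients are non-removable: different operators give inequivalent coverings. A morphism $\mathcal E_P\to\mathcal E_Q$ exists exactly when $P$ is a right divisor of $Q$.*

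**(b)** *Near each point of an open dense subset of its domain, every scalar Lax representation (2.1) is either trivial or gauge equivalent to (1.4) for a unique monic $P$.*

**(c)** *Near each point of an open dense subset of its domain, every Lax pair of vector fields (2.3) is either trivial or gauge equivalent to (3.4). The commuting fields $Z_k(s,w)$ are unique up to transformations $w\mapsto\Phi(s,w)$.*

*Proof.* Part (a) was proved in §§4.1 and 4.2. The non-characteristic points, together with the interior of the set of characteristic points, form an open dense set. So (c) follows from Propositions 1 and 2.

For (b), consider the Cauchy characteristics of (2.1):
$$
\begin{aligned}
V&=D_t-T_pD_x+(T-pT_p)\,\partial_v+(D_xT+pT_v)\,\partial_p,\\
W&=D_y-Y_pD_x+(Y-pY_p)\,\partial_v+(D_xY+pY_v)\,\partial_p .
\end{aligned}
$$
They annihilate the Wahlquist–Estabrook form $\tau=dv-p\,dx-Y\,dy-T\,dt$. Condition (2.2) gives
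$$
L_V\tau\equiv T_v\,\tau,\qquad L_W\tau\equiv Y_v\,\tau\pmod\Lambda . \tag{4.2}
$$
The commutator $[V,W]$ is a combination of $D_x,\partial_v,\partial_p$. It annihilates $\tau$ and preserves it up to a factor modulo $\Lambda$. On these three directions $\tau$ is the contact form $dv-p\,dx$, so $[V,W]=0$. We obtain a pair (2.3) with $m=2$, and it suffices to treat two cases.

*Case 1: the pair is non-characteristic at the point.* Proposition 1 gives first integrals $I_0,I_1,I_2$, and $\tau\equiv\sum\nu_j\,dI_j$ modulo $\Lambda$. By (4.2), the ratios of the $\nu_j$ are first integrals, hence functions of the $I_j$. So, modulo $\Lambda$, the form $\tau$ is a non-zero multiple of a 1-form in the variables $I_j$. That form is contact, because $\tau\wedge d\tau$ does not vanish on $D_x,\partial_v,\partial_p$.

The Darboux theorem gives coordinates $\kappa_1,\kappa_2,\kappa_3$ on the space of the $I_j$ such that
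$$
\tau\equiv\rho\,(d\kappa_1-\kappa_3\,d\kappa_2)\pmod\Lambda,\qquad\rho\ne0 .
$$
We have $\tau(\partial_p)=0$, and $\partial_p$ does not kill all three $\kappa_j$. So one of $\partial_p\kappa_2$ and $\partial_p\kappa_3$ is non-zero. After a Legendre transformation, if needed, it is the first. Then
$$
\partial(\kappa_1,\kappa_2)/\partial(v,p)=\rho^{-1}\,\partial_p\kappa_2\ne0 .
$$
Solve for $v=S(\theta,\kappa_1,\kappa_2)$ and $p=S'(\theta,\kappa_1,\kappa_2)$. When $\kappa_1,\kappa_2$ are constant, $\tau$ lies in $\Lambda$. This means that $D_xS=S'$, $D_yS=Y$ and $D_tS=T$. Thus $S$ is a local complete integral, and (2.1) is trivial.

*Case 2: the pair is characteristic near the point.* By Proposition 2, $V\omega=W\omega=0$. Hence $T_p=\omega_t/\omega_x$ and $Y_p=\omega_y/\omega_x$, and (2.1) takes the form
$$
\delta_tv=A(\theta,v),\qquad \delta_xv=B(\theta,v).
$$
Its compatibility means that $\delta_t+A\,\partial_v$ and $\delta_x+B\,\partial_v$ commute. We apply Proposition 2 again, now with $m=1$, and obtain commuting fields $Z_k(s,v)$ on a line.

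Near each point of an open dense set, one of two things happens.

- All $Z_k$ vanish identically. Then $\kappa_1+\kappa_2\,\omega$ is a local complete integral, and the system is trivial.
- Some $Z_n$ does not vanish, and $Z_k\equiv0$ for $k>n$. A transformation $v\mapsto\Phi(s,v)$ gives $Z_n=\partial_v$. The other fields commute with it, so $Z_k=c_k(s)\,\partial_v$. This is system (4.1) with a monic $P$.

Uniqueness of $P$ follows from Proposition 3. ∎

**Remark 1.** Li's system (1.2) is the case $P=\delta_s$. His pair with $\lambda=0$ is trivial.

If $v$ solves (1.4) with $P=1+G(\omega)\,\delta_s$, then
$$
v+\tfrac12xy+t\,F(\omega)
$$
solves (1.3). Hence the function $F$ in (1.3) is removable. The monic operator of (1.3) is $\delta_s+1/G$ where $G\neq0$, and it is $1$ where $G\equiv0$. Two systems (1.3) are therefore equivalent if and only if their functions $G$ coincide. This sharpens the non-removability statement of [8], whose one-parameter families are $\lambda\,G(\omega/\lambda)$ and $\gamma\,(\omega+\varepsilon)$.

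**Remark 2.** The operator $1$ is a right divisor of every operator. So the parameter-free system (1.3) with $F=G=0$ is universal: if $v$ solves (4.1) with $P=1$, then $P(v)$ solves (4.1) for any $P$. The pseudopotentials for all values of all the parameters are obtained from a single one by differentiation, although the coverings are pairwise inequivalent.

## 5. Concluding remarks

Near generic points, the non-trivial scalar first-order Lax representations of the 2D Euler equation are the systems (1.4), and their complete invariant is the operator $P$. The number of non-removable functional parameters can be arbitrarily large.

The classification also limits what these parameters can provide. In a non-trivial Lax pair of vector fields, the plane is tangent to the level surfaces of the vorticity, so it cannot vary with a spectral variable. Moreover, the fibre fields $Z_k$ always commute.

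The results are local. They do not cover systems without a time derivative, such as the equations for the pressure gradient. Nor do they cover systems of higher order in $v$, or multicomponent systems with a non-scalar principal part. The last two classes are the natural places to look for Lax representations that are not derived from the covering of Remark 2.
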